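\documentclass{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{A cone theorem and adjoint polytopes in Hamiltonian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

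{\small\tableofcontents}

\section{Introduction}

Let a torus $T$ act on a compact connected symplectic manifold $(M,\Omega)$ of dimension $2n>0$, with moment map $\Phi:M\to\tgot^*$. A component $F$ of the fixed point set $M^T$ gives two points of $\tgot^*$:

- its image $\Phi(F)$,

- the sum $\delta_F$ of its isotropy weights.

\medskip

Both appear in the jump formulas of Paradan \cite{Paradan}. Suppose that $L$ prequantizes $M$. The points $\Phi(F)$ locate the walls across which the multiplicities of $RR(M,L^{\otimes k})$ change their expression, and the points $\delta_F$ locate the strips along which consecutive expressions agree. These formulas concern one wall at a time. We ask here how the data attached to {\em different} walls are related.

For projective manifolds an answer comes from Mori's cone theorem \cite{Mori}. It implies that $K\otimes L^{\otimes(n+1)}$ is nef, where $K$ is the canonical bundle \cite{Fujita,Ionescu}. So the points $(n+1)\Phi(F)+\delta_F$ satisfy the same convexity inequalities as the points $\Phi(F)$. Hamiltonian manifolds need not be equivariantly K\"ahler \cite{Tolman}, and Mori's argument is not available for them. We prove a cone theorem and these inequalities for {\em all} compact Hamiltonian $T$-manifolds, with no hypothesis on $c_1(M)$, on the fixed point set or on the dimension of $T$.

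\medskip

Let $\Gamma\subset H_2(M,\Zbb)$ be the monoid generated by the classes which carry a non-zero $T$-equivariant Gromov-Witten invariant of genus $0$. Section \ref{sec:cone} is devoted to the following result.

\medskip

{\bf Theorem A.}\quad {\em The monoid $\Gamma$ is generated by

- its elements which lie in the image of $H_2(M^T,\Rbb)$, and

- finitely many classes $A_1,\dots,A_N$, which satisfy $\langle c_1(M),A_i\rangle\leq n+1$.

\noindent In particular, if the fixed points are isolated, $\Gamma$ spans a rational polyhedral cone, and each extremal ray contains a non-zero class of $\Gamma$ with Chern number at most $n+1$.}

\medskip

Suppose now that $M$ is prequantized by a $T$-equivariant line bundle $L$, and let $K=\det T^*M$ for a compatible invariant almost complex structure. The weight of $T$ on $K\otimes L^{\otimes k}$ over $F$ is
$$
\Phi_k(F)=k\,\Phi(F)+\delta_F .
$$
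We call the convex hull $P_k$ of the points $\Phi_k(F)$ the {\em adjoint polytope}. Our main result is proved in Sections \ref{sec:morse} and \ref{sec:adjoint}.

\medskip

{\bf Theorem B.}\quad {\em Let $k\geq n+1$. Let $Z$ be a component of the fixed point set of a subtorus of $T$, for instance $Z=M$, and let $\xi\in\tgot$. If a component $F_0$ of $Z^T$ minimizes $\langle\Phi,\xi\rangle$ on $Z$, then
$$
\langle\Phi_k(F_0),\xi\rangle\leq\langle\Phi_k(F),\xi\rangle
\quad\text{for every component $F$ of $Z^T$.}
$$
Hence the normal fan of $\Phi(M)$ refines that of $P_{n+1}$, and
$$
P_k=P_{n+1}+(k-n-1)\,\Phi(M).
$$
The inequalities also hold for $k=n$, unless $M$ is simply connected, has the rational homotopy type of $\CP^n$, and satisfies $c_1(M)=(n+1)[\Omega]$.}

\medskip

They fail for $\CP^n$ and $k=n$, so the bound is optimal. When $Z$ is a $2$-sphere on which $T$ acts non-trivially, Theorem {\bf B} reads
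$$
\int_Z c_1(M)\leq (n+1)\int_Z\Omega .
$$
Nothing of the kind holds for arbitrary symplectic spheres. By Gromov's $h$-principle, $\CP^1\times\CP^2$ contains symplectic spheres of bidegree $(-d,d+1)$, which have area $1$ and Chern number $d+3$.

We deduce an effective statement on the Riemann-Roch characters.

\medskip

{\bf Theorem C.}\quad {\em Let $k\geq n+1$. Every weight of $RR(M,K\otimes L^{\otimes k})$ lies in $P_k$. For $\xi\in\tgot$, let $Z_\xi\subset M$ be the submanifold where $\langle\Phi,\xi\rangle$ is minimal. The part of this character supported on the face of $P_k$ where $\xi$ is minimal is equal to
$$
RR\big(Z_\xi,(K\otimes L^{\otimes k})\vert_{Z_\xi}\big).
$$
In particular, if $p$ is an isolated fixed point and $\Phi(p)$ is a vertex of $\Phi(M)$, then $\Phi_k(p)$ occurs with multiplicity $1$.}

\medskip

By Serre duality this describes the boundary multiplicities of $RR(M,L^{\otimes -k})$. The facets of $P_k$ correspond to the far edges of the vanishing strips of \cite{Paradan}; see Remark \ref{rem:strips}. We do not prove that the remaining multiplicities are non-negative, as they are in the K\"ahler case. Nor do we treat the fixed point sets of disconnected subgroups.

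\medskip

Let us place these results among earlier ones. The use of Gromov-Witten invariants to detect extremal rays goes back to Ruan \cite{Ruan}. Adjunction theory for projective manifolds with a $\Cbb^*$-action is developed by Romano and Wi\'sniewski \cite{RW}. For Hamiltonian circle actions with isolated fixed points, Sabatini \cite{Sabatini} showed that the divisibility of $c_1(M)$ is at most $n+1$. The closest work is that of Holmes \cite{Holmes}, who obtains results of Mori type for Hamiltonian GKM spaces from their equivariant Gromov-Witten invariants. We claim no novelty for GKM spaces. Their invariants are given by explicit sums over graphs \cite{Hirschi}, a tool which is missing for a general action.

Our proof of Theorem {\bf A} uses the associativity equations, in the spirit of the reconstruction theorem of Kontsevich and Manin \cite{KM}. For Theorem {\bf B} we use the shift operators, which lift Seidel's representation \cite{Seidel}, in the form given by Iritani \cite{Iritani} and carried over to symplectic manifolds by Cai \cite{Cai}. McDuff and Tolman \cite{MT} drew topological information from the leading term of the Seidel element. We take leading terms of all the {\em exterior powers} of the shift operator, and we order the terms by an arbitrary nef class instead of $[\Omega]$. This shows that every nef class defines the same Thom classes as the moment map does (Theorem \ref{theo:thom}).

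\medskip

\begin{center}
{\bf Notations}
\end{center}

{\em We write $T=\tgot/\Lambda$ and $\Lambda^*=\hom(\Lambda,\Zbb)$. The weights $\alpha_{F,j}\in\Lambda^*$ at $F$ are those of the conormal bundle. Near $F$ we have $\Phi=\Phi(F)+\pi\sum_j|z_j|^2\alpha_{F,j}$, and $\delta_F=\sum_j\alpha_{F,j}$. A prequantum line bundle has first Chern class $\omega=[\Omega]$ and weight $\Phi(F)$ over $F$. We write $c_1$ for $c_1(M)$, and $a(A)$ for the pairing of $a\in H^2(M)$ with $A\in H_2(M)$.

We use only cohomology of even degree, and $|\gamma|$ is half the degree of $\gamma$. We identify $H_T^*(\pt,\Cbb)$ with the ring $R$ of polynomial functions on $\tgot$, in such a way that a line of weight $\mu$ has Chern class $-\mu$. The equivariant Chern roots of the normal bundle of $F$ are then $\alpha_{F,j}+\rho_{F,j}$, the $\rho_{F,j}$ being the ordinary ones. The fraction field of $R$ is $\Kbb$.

For $a\in H^2(M,\Rbb)$ we choose an equivariant extension, still denoted $a$. Its restriction to a point of $F$ is written $-\Phi_a(F)$. The map $F\mapsto\Phi_a(F)\in\tgot^*$ is well defined up to a translation, and $\langle\Phi_a,\xi\rangle$ is constant on each component of $M^\xi$. We take $\Phi_\omega=\Phi$ and $\Phi_{c_1}(F)=-\delta_F$.}

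\section{The monoid of Gromov-Witten classes}\label{sec:cone}

Put $\Hcal=H^{ev}_T(M,\Cbb)$ and $\Hcal_F=H^{ev}(F,\Cbb)\otimes R$, and let $b_F$ be the rank of $\Hcal_F$. By \cite{Kirwan}, the $R$-module $\Hcal$ has a homogeneous basis $(\phi_i)$ which lifts a basis of $H^{ev}(M,\Cbb)$. The restriction $\Hcal\to\bigoplus_F\Hcal_F$ is injective, and it becomes bijective over $\Kbb$. We denote by $(-,-)$ the equivariant Poincar\'e pairing, and we identify a class with the operator of cup product by this class.

\subsection{Equivariant Gromov-Witten invariants}\label{subsec:GW}

The equivariant invariants
$$
\langle\gamma_1,\dots,\gamma_m\rangle_A\in R,\qquad \gamma_i\in\Hcal,\quad A\in H_2(M,\Zbb),
$$
of genus $0$ are constructed for every compact Hamiltonian manifold in \cite{Hirschi}; see also \cite[Section 3.3]{Cai}. They are symmetric and $R$-multilinear, and their value at $0\in\tgot$ is the ordinary invariant. For $A\neq 0$ we gather them in a formal series $B_A(\tau)\in\End_R(\Hcal)[[\tau]]$, where $\tau=\sum\tau^i\phi_i$:
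$$
(B_A(\tau)\gamma,\gamma')=\sum_{m\geq 0}\frac{1}{m!}
\langle\gamma,\gamma',\underbrace{\tau,\dots,\tau}_{m}\rangle_A .
$$
Let $\partial_\gamma$ be the derivative in the direction $\gamma\in\Hcal$. We use the following standard properties.

\begin{enumerate}
\item[(GW1)] If $B_A\neq0$ then $\omega(A)>0$. Only finitely many such classes have area below a given bound.
\item[(GW2)] The operator $B_A(0)$ is homogeneous of degree $1-c_1(A)$. In other words $\langle\gamma,\gamma'\rangle_A$ has degree $|\gamma|+|\gamma'|-n+1-c_1(A)$.
\item[(GW3)] We have $B_A(\tau)1=0$, and $\partial_aB_A=a(A)B_A$ for $a\in H^2_T(M)$.
\item[(GW4)] The operators of quantum multiplication
$\gamma\star=\gamma+\sum_{A\neq0}Q^A\,\partial_\gamma B_A(\tau)$
commute with each other.
\end{enumerate}

By the divisor axiom, $B_A\neq 0$ if and only if some invariant of class $A$ is non-zero. So $\Gamma$ is generated by the classes with $B_A\neq0$.

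\begin{defi}
A class $A\neq0$ is a {\em two-point class} if $B_A(0)\neq0$. We denote by $\Gamma_2\subset\Gamma$ the monoid generated by the two-point classes. A class $a\in H^2(M,\Rbb)$ is {\em nef} if it is non-negative on $\Gamma_2$.
\end{defi}

\begin{lem}\label{lem:length}
A two-point class $A$ satisfies $c_1(A)\leq n+1$. If equality holds, the ordinary invariant $\langle\pt,\pt\rangle_A$ is non-zero.
\end{lem}

{\em Proof.} Some polynomial $\langle\phi_i,\phi_j\rangle_A$ is non-zero, so its degree $|\phi_i|+|\phi_j|-n+1-c_1(A)$ is non-negative. Since $|\phi_i|,|\phi_j|\leq n$, we get the bound. In case of equality, $\phi_i=\phi_j$ lifts a multiple of the point class, and the polynomial is a non-zero constant. $\Box$

\subsection{Indecomposable classes}

A non-zero class $A\in\Gamma$ is {\em indecomposable} if it is not the sum of two non-zero elements of $\Gamma$. It then satisfies $B_A\neq 0$. By (GW1) the indecomposable classes generate $\Gamma$.

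Fix such a class and put $B=B_A(\tau)$. The coefficient of $Q^A$ in $[a\star,\gamma\star]=0$ contains no product of two quantum terms. Together with (GW3) it gives
\begin{equation}\label{eq:wdvv}
[a,\partial_\gamma B]=a(A)\,[\gamma,B],\qquad a\in H^2_T(M),\ \gamma\in\Hcal .
\end{equation}
For $\gamma=\omega$ this becomes
\begin{equation}\label{eq:commute}
\big[\,\omega(A)\,a-a(A)\,\omega\,,\,B\,\big]=0 .
\end{equation}

Over $\Kbb$, the operator $B$ decomposes into blocks $B^{F',F}$ going from $\Hcal_F$ to $\Hcal_{F'}$. Each operator $\ad(\gamma)=[\gamma,-]$ respects this decomposition. On the blocks of type $(F',F)$, the operator $\ad(a)$ is the sum of the scalar $\Phi_a(F)-\Phi_a(F')\in\Kbb$ and of a nilpotent operator. If $B^{F',F}\neq0$, the scalar part of the operator in (\ref{eq:commute}) must vanish:
\begin{equation}\label{eq:ray}
\Phi_a(F')-\Phi_a(F)=\frac{a(A)}{\omega(A)}\,\big(\Phi(F')-\Phi(F)\big)
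\qquad\text{for all }a\in H^2(M,\Rbb).
\end{equation}

\begin{prop}\label{prop:dichotomy}
Let $A\in\Gamma$ be indecomposable. At least one of the following holds.

$a)$ $A$ is a two-point class, and (\ref{eq:ray}) holds for two components $F,F'$ such that $\Phi(F)\neq\Phi(F')$.

$b)$ $A$ lies in the image of $H_2(M^T,\Rbb)$.
\end{prop}

{\em Proof.} Suppose first that $B^{F',F}\neq0$ for some $F,F'$ with $\Phi(F)\neq\Phi(F')$. Then $\ad(\omega)$ is invertible on the blocks of this type, and (\ref{eq:wdvv}) gives
$$
\partial_\gamma B^{F',F}=\omega(A)\,\ad(\omega)^{-1}\ad(\gamma)\,B^{F',F}.
$$
This is a linear system whose coefficients do not depend on $\tau$. Every Taylor coefficient of $B^{F',F}$ is therefore a linear function of its constant term. So $B_A(0)\neq0$, and we are in case $a)$.

Suppose now that $\Phi(F)=\Phi(F')$ for every non-zero block. Let $a\in H^2(M,\Rbb)$ be a class whose restriction to $M^T$ is zero. Its equivariant extension acts on each $\Hcal_F$ by the scalar $-\Phi_a(F)$. By (\ref{eq:ray}), $\Phi_a(F)=\Phi_a(F')$ for every non-zero block. Hence $a$ commutes with $B$, and with the derivatives of $B$.

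If $a(A)$ were non-zero, (\ref{eq:wdvv}) would show that $B$ commutes with every $\gamma\in\Hcal$. We would get $B\gamma=\gamma\,B1=0$ for all $\gamma$, contrary to $B\neq 0$. Thus $A$ is annihilated by the kernel of $H^2(M,\Rbb)\to H^2(M^T,\Rbb)$, which is $b)$. $\Box$

\subsection{Proof of Theorem A}

By Lemma \ref{lem:length}, the indecomposable classes of type $a)$ satisfy $c_1(A)\leq n+1$. It remains to see that they are finite in number. Equation (\ref{eq:ray}) shows that the pair $(F,F')$ determines $A/\omega(A)\in H_2(M,\Rbb)$. So these classes lie over finitely many rays of $H_2(M,\Rbb)$.

Let $A_0$ be one of them. The integral classes which lie over the line $\Rbb A_0$ form a finitely generated group of rank $1$, so they fall into finitely many cosets of $\Zbb A_0$. Each coset contains at most one indecomposable class, because $A+jA_0$ is decomposable when $A\in\Gamma-\{0\}$ and $j\geq1$. $\Box$

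\section{Nef classes and Morse theory}\label{sec:morse}

An element $\xi\in\Lambda$ is {\em generic} if $\langle\alpha_{F,j},\xi\rangle\neq0$ for all $F$ and $j$. Then $\langle\Phi,\xi\rangle$ is a Morse-Bott function with critical set $M^T$. Let
$$
e^+_F=\prod_{\langle\alpha_{F,j},\xi\rangle>0}(\alpha_{F,j}+\rho_{F,j})\ \in\ \Hcal_F
$$
be the Euler class of its positive normal bundle along $F$. Recall the following fact from equivariant Morse theory.

\begin{lem}[\cite{Kirwan,TW}]\label{lem:kirwan}
If $u\in\Hcal$ vanishes on all the components $F'$ such that $\langle\Phi(F'),\xi\rangle>\langle\Phi(F),\xi\rangle$, then $u\vert_F\in e^+_F\,\Hcal_F$.
\end{lem}

Morse theory also provides such a class with $u\vert_F=e_F^+$, a {\em Thom class} of $F$. The heart of the paper is that a second family of vanishing conditions can be imposed on it.

\begin{theo}\label{theo:thom}
Let $a$ be a nef class and let $\xi\in\Lambda$ be generic. Let $\beta\in\Lambda^*$ satisfy $\langle\beta,\xi\rangle>0$. For each component $F$ of $M^T$ there are a class $u\in\Hcal$ and a polynomial $f\in R$ not divisible by $\beta$, such that $u\vert_F=f\,e_F^+$, and $u\vert_{F'}=0$ whenever
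$$
\langle\Phi(F'),\xi\rangle>\langle\Phi(F),\xi\rangle
\qquad\text{or}\qquad
\langle\Phi_a(F'),\xi\rangle>\langle\Phi_a(F),\xi\rangle .
$$
\end{theo}

The proof occupies the next three subsections, in which $a$, $\xi$ and $\beta$ are fixed.

\subsection{The shift operator}

We set $\tau=0$, we introduce a variable $z$, and we put
$$
\Hcal_\loc=\Hcal\otimes_R\Kbb(z)=\bigoplus_F H^{ev}(F,\Cbb)\otimes\Kbb(z).
$$
All our series $\sum_A c_AQ^A$ have finitely many terms with $\omega(A)$ below any given bound, so they can be multiplied.

The fundamental solution of the quantum differential equation is a series
$$
U=\mathrm{Id}+\sum_{\omega(A)>0}U_A\,Q^A,\qquad U_A\in\End(\Hcal_\loc),
$$
whose coefficients are two-point descendant invariants \cite[Section 3.3]{Cai}. With $U_0=\mathrm{Id}$, the differential equation in the direction $\omega$ reads
\begin{equation}\label{eq:qde}
\big(z\,\omega(A)+\ad(\omega)\big)\,U_A
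=\sum_{A'+A''=A,\ A''\neq0}\omega(A'')\,U_{A'}\,B_{A''}(0).
\end{equation}

\begin{lem}\label{lem:support}
The series $U$ and $U^{-1}$ are supported on $\Gamma_2$.
\end{lem}

{\em Proof.} When $\omega(A)>0$, the operator $z\,\omega(A)+\ad(\omega)$ is invertible over $\Kbb(z)$. If $U_A\neq0$, equation (\ref{eq:qde}) therefore gives $A=A'+A''$, with $U_{A'}\neq 0$ and $A''$ a two-point class. The claim for $U$ follows by induction on $\omega(A)$. For the inverse we use $U^{-1}=\sum_j(\mathrm{Id}-U)^j$. $\Box$

\medskip

Let $\theta$ be the automorphism $g(\lambda,z)\mapsto g(\lambda-z\xi,z)$ of $\Kbb(z)$, where $\lambda\in\tgot$. We extend it to $\Hcal_\loc$ by letting it act trivially on each $H^{ev}(F,\Cbb)$. For a weight $\alpha=\alpha_{F,j}$, write $\rho=\rho_{F,j}$ and $w=\langle\alpha,\xi\rangle$. We put
\begin{equation}\label{eq:Delta}
D_F=\prod_{j,\ w>0}\ \prod_{c=0}^{w-1}(\alpha+\rho-cz)\ \cdot
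\prod_{j,\ w<0}\ \prod_{c=1}^{|w|}(\alpha+\rho+cz)^{-1}.
\end{equation}

The loop $\xi$ defines a bundle over $\CP^1$ with fiber $M$, and each fixed point gives a section of it. Let $F_{min}$ be the component where $\langle\Phi,\xi\rangle$ is minimal. The difference between the sections attached to $F$ and to $F_{min}$ is a class $\sigma_F\in H_2(M,\Zbb)$, which satisfies
\begin{equation}\label{eq:sigma}
a(\sigma_F)=\langle\Phi_a(F)-\Phi_a(F_{min}),\xi\rangle .
\end{equation}
Let $\Scal$ be the $\theta$-semilinear operator which is equal to $Q^{\sigma_F}D_F\circ\theta$ on the summand $H^{ev}(F,\Cbb)\otimes\Kbb(z)$.

\begin{theo}[{\cite[Theorem 3.14]{Iritani}, \cite[Section 3.4]{Cai}}]\label{theo:shift}
Every coefficient of the series $\Sbb=U^{-1}\circ\Scal\circ U$ maps $\Hcal[z]$ into $\Hcal[z]$.
\end{theo}

The operator $\Sbb$ is defined in these references by counting sections of the bundle above, which is why it has no denominators. The identity $U\Sbb=\Scal U$ is obtained there by virtual localization. Iritani works with algebraic varieties and Cai with compact symplectic manifolds. Our signs are those of \cite{Iritani} for the inverse action of $T$.

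\subsection{Leading terms of the exterior powers}

Fix $t\in\Rbb$ such that the set
$$
I=\{F\ \vert\ \langle\Phi_a(F),\xi\rangle\leq t\}
$$
is not empty, and let $r=\sum_{F\in I}b_F$. Let $\varepsilon\in\wedge^r\Hcal_\loc$ be the exterior product of a basis of $\bigoplus_{F\in I}H^{ev}(F,\Cbb)$. Let $d_I\in\Kbb(z)$ be the product, over $F\in I$, of the determinants of the multiplication by $D_F$ on $H^{ev}(F,\Cbb)\otimes\Kbb(z)$.

\begin{prop}\label{prop:leading}
There is a non-zero $g\in R$ such that $d_I\,\theta(g)\,\varepsilon$ belongs to $(\wedge^r_R\Hcal)[z]$.
\end{prop}

{\em Proof.} We have a decomposition
\begin{equation}\label{eq:wedge}
\wedge^r\Hcal_\loc=\bigoplus_{(r_F)}\ \Big(\bigotimes_F\wedge^{r_F}H^{ev}(F,\Cbb)\Big)\otimes\Kbb(z),
\end{equation}
where $0\leq r_F\leq b_F$ and $\sum r_F=r$. The operator $\wedge^r\Scal$ preserves each summand, and it involves there the single monomial $Q^{\sum r_F\sigma_F}$. The line $\Kbb(z)\varepsilon$ is the summand where $r_F=b_F$ for $F\in I$ and $r_F=0$ otherwise. Its exponent is $\sigma_I=\sum_{F\in I}b_F\sigma_F$.

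We compute the coefficient of $Q^{\sigma_I}$ in
$$
\wedge^r\Sbb=(\wedge^rU^{-1})\circ(\wedge^r\Scal)\circ(\wedge^rU).
$$
By Lemma \ref{lem:support}, it is a sum of terms indexed by the decompositions
$$
\sigma_I=A'+\sum_F r_F\,\sigma_F+A'',\qquad A',A''\in\Gamma_2 .
$$
By (\ref{eq:sigma}), $a(\sigma_F)<a(\sigma_{F'})$ when $F\in I$ and $F'\notin I$. Hence $a(\sum r_F\sigma_F)>a(\sigma_I)$ for every summand of (\ref{eq:wedge}) other than $\Kbb(z)\varepsilon$. Since $a$ is nef, $a(A')$ and $a(A'')$ are non-negative, so these other summands do not contribute. We are left with $A'+A''=0$, which forces $A'=A''=0$ by (GW1).

The coefficient is therefore the map
$$
x\longmapsto d_I\,\theta(g_x)\,\varepsilon ,
$$
where $g_x\varepsilon$ is the component of $x$ on the line $\Kbb(z)\varepsilon$. By Theorem \ref{theo:shift} this map sends $\wedge^r_R\Hcal$ into $(\wedge^r_R\Hcal)[z]$. For $x\in\wedge^r_R\Hcal$ we have $g_x\in R$. Since $\wedge^r_R\Hcal$ spans $\wedge^r\Hcal_\loc$, we can choose $x$ with $g_x\neq0$. $\Box$

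\subsection{Proof of Theorem \ref{theo:thom}}

We take $t=\langle\Phi_a(F),\xi\rangle$, so that $F\in I$. Let $\Ocal$ be the localization of $R$ at the prime ideal $(\beta)$; it is a discrete valuation ring. For a component $F'$, let $n_{F'}$ be the number of weights $\alpha_{F',j}$ which are positive multiples of $\beta$. Put
$$
\ell_0=\sum_{F'\in I}b_{F'}\,n_{F'} .
$$
Let $\Hcal_I\subset\Hcal\otimes\Ocal$ be the submodule of the classes which vanish on all the components outside $I$. It is a submodule of full rank $r$ in $\bigoplus_{F'\in I}\Hcal_{F'}\otimes\Ocal$. We denote by $\ell$ the length of the quotient, and we estimate $\ell$ from both sides.

\medskip

{\em Upper bound.} We have $\wedge^r\Hcal_I=\Ocal\,\beta^{\ell}\varepsilon$. The quotient of $\Hcal\otimes\Ocal$ by $\Hcal_I$ has no torsion, so $\Hcal_I$ is a direct summand. Hence $\beta^\ell\varepsilon$ belongs to a basis of $(\wedge^r_R\Hcal)\otimes\Ocal$. Proposition \ref{prop:leading} then gives
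$$
d_I\,\theta(g)\in\beta^\ell\,\Ocal[z].
$$

Let us compute the order of $d_I\theta(g)$ along the hyperplane $\beta(\lambda)=0$ of the space of the variables $(\lambda,z)$. If $\beta$ divided $\theta(g)$, then $\theta^{-1}(\beta)=\beta+\langle\beta,\xi\rangle z$ would divide $g$. This is impossible, because $g$ is non-zero and does not depend on $z$. So $\theta(g)$ has order $0$.

The determinant of $D_{F'}$ is the $b_{F'}$-th power of the expression (\ref{eq:Delta}) taken at $\rho=0$. A factor $\alpha\pm cz$ of this expression is divisible by $\beta$ only if $c=0$ and $\alpha$ is proportional to $\beta$. The value $c=0$ occurs once for each weight with $\langle\alpha,\xi\rangle>0$, and it does not occur for the others. So $d_I$ has order $\ell_0$, and we get
\begin{equation}\label{eq:upper}
\ell\leq\ell_0 .
\end{equation}

{\em Lower bound.} Number the elements $F_1,F_2,\dots$ of $I$ so that $\langle\Phi(F_i),\xi\rangle$ is non-increasing. Let $G_i\subset\Hcal_{F_i}\otimes\Ocal$ be the module of the restrictions to $F_i$ of those classes of $\Hcal_I$ which vanish on $F_1,\dots,F_{i-1}$. Lengths are additive along filtrations, so
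$$
\ell=\sum_i\mathrm{length}\big((\Hcal_{F_i}\otimes\Ocal)/G_i\big).
$$
The classes which define $G_i$ vanish on every component where $\langle\Phi,\xi\rangle$ is larger than on $F_i$. Lemma \ref{lem:kirwan} gives
\begin{equation}\label{eq:inclusion}
G_i\subset e^+_{F_i}\,(\Hcal_{F_i}\otimes\Ocal).
\end{equation}
The colength of the right hand side is the valuation of the determinant of $e^+_{F_i}$, that is $b_{F_i}n_{F_i}$. Hence $\ell\geq\ell_0$, with equality only if all the inclusions (\ref{eq:inclusion}) are equalities.

\medskip

By (\ref{eq:upper}) they are equalities. In particular $e_F^+\in G_i$ for the index $i$ such that $F_i=F$. We obtain $u$ and $f$ by clearing a denominator. $\Box$

\subsection{Convexity}

\begin{theo}\label{theo:convex}
Let $a$ be a nef class. Let $Z$ be a component of the fixed point set of a subtorus $T'\subset T$, and let $\xi\in\tgot$. A component of $Z^T$ which maximizes $\langle\Phi,\xi\rangle$ on $Z$ also maximizes $\langle\Phi_a,\xi\rangle$ among the components of $Z^T$.
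\end{theo}

{\em Proof.} We use the fact that on a compact connected Hamiltonian manifold, every local maximum of $\langle\Phi,\xi\rangle$ is global, and the set of maxima is connected \cite{Atiyah}.

Suppose first that $\xi\in\Lambda$ is generic. Let $F'\subset Z^T$ be a component which is not the maximum of $\langle\Phi,\xi\rangle$ on $Z$. Then $Z$ has a weight $\beta$ at $F'$ with $\langle\beta,\xi\rangle>0$. Let $T_\beta$ be the subtorus with Lie algebra $\ker\beta$, and let $Y$ be the component of $M^{T_\beta}$ containing $F'$. Since $T'\subset T_\beta$, we have $Y\subset Z$. Let $F$ be the component of $Y^T$ where $\langle\Phi,\xi\rangle$ is maximal. Then $\langle\Phi(F),\xi\rangle>\langle\Phi(F'),\xi\rangle$, and no weight at $F$ is a positive multiple of $\beta$.

Let $u$ and $f$ be given by Theorem \ref{theo:thom} for $F$ and $\beta$. The restriction of $u$ to a point $y\in Y$ is an element of $H^*_{T_\beta}(\pt)=R/(\beta)$. It does not depend on $y$, because $Y$ is connected. For $y\in F$ it is the class of
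$$
f\prod_{\langle\alpha_{F,j},\xi\rangle>0}\alpha_{F,j},
$$
which is not divisible by $\beta$. So $u\vert_{F'}\neq0$, and therefore
$$
\langle\Phi_a(F'),\xi\rangle\leq\langle\Phi_a(F),\xi\rangle .
$$
We repeat this step with $F$ in place of $F'$. Since $\langle\Phi,\xi\rangle$ increases strictly, we reach the maximum on $Z$ after finitely many steps. This proves the theorem for generic $\xi$.

For an arbitrary $\xi$, choose a sequence $\xi_j\to\xi$ of positive multiples of generic elements of $\Lambda$. Passing to a subsequence, we may assume that the maximum of $\langle\Phi,\xi_j\rangle$ on $Z$ is a component $F_1$ independent of $j$. In the limit, $F_1$ maximizes both $\langle\Phi,\xi\rangle$ and $\langle\Phi_a,\xi\rangle$. Any other component maximizing $\langle\Phi,\xi\rangle$ on $Z$ lies in the same component of $M^\xi$ as $F_1$, so $\langle\Phi_a,\xi\rangle$ takes the same value on it. $\Box$

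\section{Adjoint bundles}\label{sec:adjoint}

In this section $M$ is prequantized by $L$. We have $\Phi_k=\Phi_a$ for $a=k\omega-c_1$.

\subsection{Proof of Theorem B}

Let $A$ be a two-point class. Its area $\omega(A)$ is a positive integer, and $c_1(A)\leq n+1$ by Lemma \ref{lem:length}. So $k\omega-c_1$ is nef for $k\geq n+1$. The inequalities follow from Theorem \ref{theo:convex} applied to $-\xi$.

Take $Z=M$. Let $v$ be a vertex of $\Phi(M)$ and let $F_v=\Phi^{-1}(v)$. For every $\xi$ which is minimal on $\Phi(M)$ at $v$, we get
\begin{equation}\label{eq:support}
\min_{P_k}\xi=\langle k\,v+\delta_{F_v},\xi\rangle,\qquad k\geq n+1 .
\end{equation}
So the support function of $P_k$ is linear on each cone of the normal fan of $\Phi(M)$. It is the sum of the support functions of $P_{n+1}$ and of $(k-n-1)\Phi(M)$.

Finally, suppose that the inequalities fail for $k=n$. Then $n\omega-c_1$ is not nef, so a two-point class $A$ satisfies $n\,\omega(A)<c_1(A)\leq n+1$. Thus $\omega(A)=1$ and $c_1(A)=n+1$. By Lemma \ref{lem:length}, the ordinary invariant $\langle\pt,\pt\rangle_A$ is non-zero. We conclude with a theorem of Zhou \cite[Theorem A]{Zhou}: a compact symplectic manifold with $\omega$ integral, which has a class of area $1$ with $\langle\pt,\pt\rangle_A\neq0$, is simply connected, is rationally homotopy equivalent to $\CP^n$, and satisfies $c_1=(n+1)\omega$. $\Box$

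\begin{rem}
Without any integrality assumption, let $\hbar>0$ be a lower bound for the areas of the two-point classes. The same proof gives the inequalities of Theorem {\bf B} for all real $k\geq (n+1)/\hbar$.
\end{rem}

\subsection{Proof of Theorem C}

Let $E=K\otimes L^{\otimes k}$ and $\xi\in\tgot$. The normal bundle of a component $Z$ of $M^\xi$ splits as $N_+\oplus N_-$, according to the sign of the Hessian of $\langle\Phi,\xi\rangle$. With our conventions $\xi$ acts with positive weights on $N_+^*$ and on $N_-$. The fixed point formula \cite{AS}, expanded in the direction of $\xi$, gives
\begin{equation}\label{eq:AS}
RR(M,E)=\sum_{Z\subset M^\xi}(-1)^{\mathrm{rk}N_-}\,
RR\Big(Z,\ E\vert_Z\otimes\det N_-\otimes S^\bullet(N_+^*\oplus N_-)\Big).
\end{equation}
The weight of $\xi$ on $E\vert_Z$ is $\langle\Phi_k(F),\xi\rangle$, for any component $F$ of $Z^T$. It is at least $m=\min_{P_k}\xi$. Hence every weight $\mu$ of $RR(M,E)$ satisfies $\langle\mu,\xi\rangle\geq m$. Since $\xi$ is arbitrary, $\mu\in P_k$.

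If $Z\neq Z_\xi$ then $N_-\neq0$, and all the weights in the corresponding term of (\ref{eq:AS}) satisfy $\langle\mu,\xi\rangle>m$. If $Z=Z_\xi$ then $N_-=0$, and by Theorem {\bf B} the weight of $\xi$ on $E\vert_Z$ is exactly $m$. So the terms of (\ref{eq:AS}) with $\langle\mu,\xi\rangle=m$ add up to $RR(Z_\xi,E\vert_{Z_\xi})$. $\Box$

\begin{rem}\label{rem:strips}
Suppose that the generic stabilizer is finite. Let $\langle\mu,\eta_\Delta\rangle\geq r_\Delta$ be the inequalities which define the facets $\Delta$ of $\Phi(M)$, with $\eta_\Delta\in\Lambda$ primitive. Let $s_\Delta$ be the sum of the weights of $\eta_\Delta$ on the conormal bundle of $\Phi^{-1}(\Delta)$. By (\ref{eq:support}), for $k\geq n+1$,
$$
P_k=\{\mu\in\tgot^*\ \vert\ \langle\mu,\eta_\Delta\rangle\geq k\,r_\Delta+s_\Delta\ \text{ for all }\Delta\}.
$$
The integer $s_\Delta$ is the width of the strip where, by \cite{Paradan}, the periodic polynomial of a chamber adjacent to $\Delta$ vanishes. For small $k$ such a strip may reach across several chambers. Theorem {\bf C} says that it governs the actual multiplicities of $RR(M,K\otimes L^{\otimes k})$ as soon as $k\geq n+1$.
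\end{rem}

\section{The case of isolated fixed points}

Suppose that $M^T$ is finite. Case $b)$ of Proposition \ref{prop:dichotomy} does not occur, since $\omega(A)>0$. The indecomposable classes $A_1,\dots,A_N$ are then all two-point classes, and $\Gamma=\Gamma_2$. By (\ref{eq:ray}), each $A_i$ comes with fixed points $p_i,q_i$ such that $\Phi(p_i)\neq\Phi(q_i)$, and a class $a$ is nef if and only if
$$
\Phi_a(q_i)-\Phi_a(p_i)\ \in\ \Rbb^{\geq0}\big(\Phi(q_i)-\Phi(p_i)\big),\qquad i=1,\dots,N.
$$
We get an analogue of the rationality theorem.

\begin{coro}\label{coro:rational}
Suppose that $M^T$ is finite and that $\omega$ is integral.

$a)$ The smallest real number $\nu$ such that $\nu\omega-c_1$ is nef is of the form $u/v$, with integers $1\leq u\leq n+1$ and $v\geq1$.

$b)$ Every class $A$ which carries a non-zero Gromov-Witten invariant of genus $0$, ordinary or equivariant, satisfies $c_1(A)\leq(n+1)\,\omega(A)$.
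\end{coro}

{\em Proof.} We have $\nu=\max_i c_1(A_i)/\omega(A_i)$. For $a)$ it suffices to see that $\nu>0$, in other words that $-c_1$ is not nef. For generic $\xi$, the number $\langle\Phi_{-c_1}(p),\xi\rangle=\langle\delta_p,\xi\rangle$ is negative at the maximum of $\langle\Phi,\xi\rangle$ and positive at its minimum. By Theorem \ref{theo:convex}, $-c_1$ is not nef. In $b)$ the class $A$ belongs to $\Gamma$, and the inequality holds for the generators. $\Box$

\medskip

For a projective manifold, the non-trivial fibers of an extremal contraction of length $l$ have dimension at least $l-1$ \cite{Ionescu,Wisniewski}. We have no contraction here, but the level sets of $\Phi_a$ play the role of its fibers. We denote by $2i(p)$ the Morse index of $\Phi$ at $p$.

\begin{prop}
Let the circle act on $M$ with isolated fixed points. Let $a$ be a nef class, and let $A\in\Gamma$ be an indecomposable class with $a(A)=0$. Then there are fixed points $p,q$ such that
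$$
\Phi_a(p)=\Phi_a(q)\qquad\text{and}\qquad i(q)-i(p)\geq c_1(A)-1 .
$$
\end{prop}

{\em Proof.} Here $R=\Cbb[\lambda]$. We take $\xi=1$ and $\beta=\lambda$. Let $\Hcal_{\leq t}$ (resp. $\Hcal_{<t}$) be the graded submodule of $\Hcal$ formed by the classes which vanish at the fixed points where $\Phi_a>t$ (resp. $\Phi_a\geq t$).

Let $\Phi_a(p)=t$, and order the fixed points as in the proof of Theorem \ref{theo:thom}. The values at $p$ of the classes of $\Hcal_{\leq t}$ which vanish at the points preceding $p$ form a homogeneous ideal of $R$. We showed that its localization at $(\lambda)$ is generated by $e^+_p$, so the ideal itself is $e^+_pR$. The same holds at each point with $\Phi_a<t$, both for $\Hcal_{\leq t}$ and for $\Hcal_{<t}$. Choose homogeneous classes which realize these generators, taking them in $\Hcal_{<t}$ for the points with $\Phi_a<t$. They form a basis of $\Hcal_{\leq t}$ which contains a basis of $\Hcal_{<t}$. Hence $\Hcal_{\leq t}/\Hcal_{<t}$ is free, with one generator of degree $n-i(p)$ for each $p$ such that $\Phi_a(p)=t$.

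By (\ref{eq:commute}), the non-zero operator $B_A(0)$ commutes with $a$. So it preserves the eigenspaces of $a$ on $\Hcal\otimes\Kbb$, which correspond to the level sets of $\Phi_a$. It therefore induces a non-zero endomorphism of some quotient $\Hcal_{\leq t}/\Hcal_{<t}$, of degree $1-c_1(A)$. A non-zero matrix coefficient of this endomorphism has non-negative degree. This gives points $p,q$ in the level set with $n-i(p)+1-c_1(A)\geq n-i(q)$. $\Box$

\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah, {\em Convexity and commuting Hamiltonians}, Bull. London Math. Soc. {\bf 14} (1982), 1--15.

\bibitem{AS} M. F. Atiyah and G. B. Segal, {\em The index of elliptic operators II}, Ann. of Math. {\bf 87} (1968), 531--545.

\bibitem{Cai} J. Cai, {\em The quartic threefold is symplectically irrational}, arXiv:2605.29143.

\bibitem{Fujita} T. Fujita, {\em On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. {\bf 10} (1987), 167--178.

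\bibitem{Hirschi} A. Hirschi, {\em Properties of Gromov-Witten invariants defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem{Holmes} D. Holmes, {\em Hamiltonian GKM spaces via Gromov-Witten theory}, arXiv:2611.14020.

\bibitem{Ionescu} P. Ionescu, {\em Generalized adjunction and applications}, Math. Proc. Cambridge Philos. Soc. {\bf 99} (1986), 457--472.

\bibitem{Iritani} H. Iritani, {\em Shift operators and toric mirror theorem}, Geom. Topol. {\bf 21} (2017), 315--343.

\bibitem{Kirwan} F. Kirwan, {\em Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{KM} M. Kontsevich and Yu. Manin, {\em Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. {\bf 164} (1994), 525--562.

\bibitem{MT} D. McDuff and S. Tolman, {\em Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006), Art. ID 72826.

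\bibitem{Mori} S. Mori, {\em Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. {\bf 116} (1982), 133--176.

\bibitem{Paradan} P.-E. Paradan, {\em Jump formulas in Hamiltonian geometry}, arXiv preprint, November 2004.

\bibitem{RW} E. A. Romano and J. A. Wi\'sniewski, {\em Adjunction for varieties with a $\Cbb^*$ action}, arXiv:1904.01896.

\bibitem{Ruan} Y. Ruan, {\em Symplectic topology and extremal rays}, Geom. Funct. Anal. {\bf 3} (1993), 395--430.

\bibitem{Sabatini} S. Sabatini, {\em On the Chern numbers and the Hilbert polynomial of an almost complex manifold with a circle action}, arXiv:1411.6458.

\bibitem{Seidel} P. Seidel, {\em $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. {\bf 7} (1997), 1046--1095.

\bibitem{Tolman} S. Tolman, {\em Examples of non-K\"ahler Hamiltonian torus actions}, Invent. Math. {\bf 131} (1998), 299--310.

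\bibitem{TW} S. Tolman and J. Weitsman, {\em On the cohomology rings of Hamiltonian $T$-spaces}, Amer. Math. Soc. Transl. Ser. 2, {\bf 196} (1999), 251--258.

\bibitem{Wisniewski} J. A. Wi\'sniewski, {\em On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. {\bf 417} (1991), 141--157.

\bibitem{Zhou} Z. Zhou, {\em Symplectic $\CP^n$ recognition and filling rigidity via Rabinowitz Floer homology}, arXiv:2611.23833.

\end{thebibliography}

\end{document}
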